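# Domain wall melting across an array of defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the entanglement produced when domain walls melt in a free-fermion chain with any number of conformal defects on a superlattice of spacing $L$. For every Rényi index and every finite union of intervals, we prove that the entropy at time $t\propto L$ equals $\alpha L+\beta\log L+O(1)$. Both coefficients are given by finite matrices built from a quantum walk on the defects. For one defect, this yields the logarithmic term for all bipartitions and the conjectured effective central charge. For two defects we solve the walk explicitly: the entropy grows more slowly than the Yang–Yang entropy, and $\beta$ changes in steps as echoes arrive.

**Introduction** — A point-like scatterer is a marginal perturbation of a free Fermi gas [1]. In the ground state, its strength sets the effective central charge $c_{\rm eff}$ in the logarithmic entanglement entropy [2]. Out of equilibrium its effect is larger. A domain wall melting in a clean chain [3] produces only logarithmic entropy [4], but a defect makes the half-chain entropy grow linearly. Eisler and Peschel [5] obtained the slope and fitted a logarithmic correction numerically. Capizzi, Scopa, Rottoli and Calabrese [6] extended the linear term to general intervals with a quasiparticle picture. They conjectured that a symmetric interval saturates at $\frac{c_{\rm eff}}3\log x_0$, and they left the case of several defects open.

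There has been progress on related questions. Fraenkel and Goldstein [7] computed logarithmic corrections in the biased steady state, far from a scatterer. Takács, Dubail and Calabrese [8] found the propagator and the density for two defects, but did not treat entanglement. Saha, Kulkarni and Dhar [9] observed that the Yang–Yang entropy of a reservoir departs from its entanglement entropy once particles return to a defect.

To our knowledge, no formula is available for the time-dependent entanglement with several defects. Even for one defect, the time-dependent logarithmic term of a general bipartition has not been determined. Here we obtain both from one theorem, with a bounded remainder. We state it, work out one and two defects, and then give the proof.

**The model and the quench protocol** — Consider $\hat H=\sum_{i,j\in\mathbb Z}h_{ij}\hat c_i^\dagger\hat c_j$, with nonzero elements

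$$h_{j,j+1}=h_{j+1,j}=-\tfrac12\cos\theta_j,\qquad h_{jj}=\tfrac12(\sin\theta_j-\sin\theta_{j-1}).\tag1$$

We set $\theta_j=0$ unless $j=aL$ with $a\in\mathbb Z$. On those bonds $\cos\theta_{aL}=\lambda_a\in[0,1]$ is arbitrary, and $\sin\theta_{aL}=r_a=\sqrt{1-\lambda_a^2}$. Each bond with $\lambda_a<1$ is the conformal defect of [5,6].

Let $\Omega$ and $A$ be finite unions of real intervals, bounded or not. Initially the sites in $L\Omega$ are filled and all others are empty. The subsystem consists of the sites in $LA$. With $Q$ and $P$ the projectors on these two sets, the Rényi entropy of index $n>0$ is [10]

$$S_n={\rm Tr}f(PC(t)P),\qquad C(t)=e^{-iht}Qe^{iht},\qquad f(\nu)=\frac{\log[\nu^n+(1-\nu)^n]}{1-n}.\tag2$$

For $n=1$, $f$ is the binary entropy. We take $L\to\infty$ at fixed $\tau=t/L>0$.

It suffices to keep the sites $-ML<j\le ML$, with $M$ large but fixed, and to close the chain by setting $\lambda_{\pm M}=0$. Step 1 of the proof shows that this changes $S_n$ by $O(1)$.

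**Hydrodynamic limit** — We first rewrite the dynamics exactly, by a doubling familiar from quantum walks [11]. Give each site a direction $\pm$ and define the unitary

$$\begin{aligned}U|j,+\rangle&=\cos\theta_j|j+1,+\rangle-\sin\theta_j|j,-\rangle,\\ U|j+1,-\rangle&=\cos\theta_j|j,-\rangle+\sin\theta_j|j+1,+\rangle.\end{aligned}\tag3$$

Reversing the direction turns $U$ into $U^\dagger$, so it commutes with $H=-(U+U^\dagger)/2$. On the states $|j,+\rangle+|j,-\rangle$, $H$ equals $h$. On the states $|j,+\rangle-|j,-\rangle$, it equals $h$ with the diagonal negated, which is $-h$ conjugated by $(-1)^j$. Since $h$ is real, the two sectors give the same entropy. Extending $P$ and $Q$ to both directions, we obtain

$$2S_n={\rm Tr}f(PQ_tP),\qquad Q_t=e^{-itH}Qe^{itH}.\tag4$$

Let cell $a$ contain the sites $(a-1)L<j\le aL$. Let $\mathcal K=\mathbb C^{4M}$ have one basis vector $|a,\pm\rangle$ for each cell and direction. The walk on the defects is

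$$\begin{aligned}W|a,+\rangle&=\lambda_a|a+1,+\rangle-r_a|a,-\rangle,\\ W|a+1,-\rangle&=\lambda_a|a,-\rangle+r_a|a+1,+\rangle.\end{aligned}\tag5$$

Number the sites of each cell by $x=1,\dots,L$ along the direction of motion. Extend $x$ to $\mathbb Z$ by $|x+L;\psi\rangle=|x;W\psi\rangle$ for $\psi\in\mathcal K$. Then $U$ is the translation $x\to x+1$. We write $U=e^{-ik}$, so that $H=-\cos k$.

The projector $P$ now multiplies by a matrix step function of $u=x/L$. For $0<u<1$,

$$P(u)|a,+\rangle=1_A(a-1+u)|a,+\rangle,\qquad P(u)|a,-\rangle=1_A(a-u)|a,-\rangle,\tag6$$

and $P(u+1)=W^\dagger P(u)W$. The function $Q(w)$ is defined in the same way from $\Omega$.

Suppose $P(\cdot)$ jumps at $u$ and $Q(\cdot)$ jumps at $w$. Take orthonormal bases $e_\pm$ and $e'_\pm$ of $\mathbb C^2$ with $|\langle e_+|e'_+\rangle|^2=s$, and set

$$\mathbf P=\sum_\pm P(u^\pm)\otimes|e_\pm\rangle\langle e_\pm|,\qquad \mathbf Q=\sum_\pm Q(w^\pm)\otimes|e'_\pm\rangle\langle e'_\pm|,\qquad G_{u,w}(s)={\rm tr}f(\mathbf{PQP}).\tag7$$

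We call $(u,w)$ a *corner*. Its weight is given by the functional

$$\mathcal B[G]=\frac1{4\pi^2}\int_0^1\frac{G(s)-sG(1)-(1-s)G(0)}{s(1-s)}\,ds.\tag8$$

**Theorem.** *For any fixed $\{\lambda_a\}$, $\Omega$, $A$, $\tau>0$ and $n>0$,*

$$S_n=\alpha_nL+\beta_n\log L+O(1),\tag9$$

$$\alpha_n=\int_0^1du\int_{-\pi}^{\pi}\frac{dk}{4\pi}\,{\rm tr}f\big(P(u)\,Q(u-\tau\sin k)\,P(u)\big),\tag{10}$$

$$\beta_n=\sum_{u\in[0,1)}\ \sum_{|w-u|<\tau}\mathcal B[G_{u,w}].\tag{11}$$

*The sums run over the finitely many jumps $u$ of $P(\cdot)$ and $w$ of $Q(\cdot)$ in these ranges.*

Equation (10) is a quasiparticle picture with multiplets in place of pairs, as found for certain clean quenches in [12]. Each $(u,k)$ labels a multiplet of wave packets with correlation matrix $Q(u-\tau\sin k)$. The Yang–Yang entropy keeps only the diagonal of that matrix. Only cells near the light cones of the walls contribute, so in the examples we may let $M\to\infty$.

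**Entanglement dynamics** — In this section and the next, $\Omega=(-\infty,0)$.

*One defect.* Let $\lambda_0=\lambda$, $r_0=r$, and $\lambda_a=1$ otherwise. Define

$$|{\to}\rangle=|1,+\rangle,\quad |{\leftarrow}\rangle=|0,-\rangle,\quad |v\rangle=\lambda|{\to}\rangle-r|{\leftarrow}\rangle,\quad |v^\perp\rangle=r|{\to}\rangle+\lambda|{\leftarrow}\rangle.$$

The planes $W^m\,{\rm span}\{|{\to}\rangle,|{\leftarrow}\rangle\}$ are orthogonal, fill $\mathcal K$, and are preserved by $P(u)$ and $Q(w)$. Summing over $m$ extends $u$ in (10) and (11) to $\mathbb R$ and leaves $2\times2$ matrices.

The matrix $Q(w)$ projects on $|{\leftarrow}\rangle$ for $w>0$ and on $|v\rangle$ for $w<0$. The matrix $P(u)$ is ${\rm diag}(1_A(u),1_A(-u))$, in the basis $({\to},{\leftarrow})$ for $u>0$ and in the basis $(v,v^\perp)$ for $u<0$. The integrand of (10) is $f(\lambda^2)$ if $uw<0$ and exactly one of $\pm u$ lies in $A$. Otherwise it vanishes. Hence

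$$\alpha_n=\frac{f(\lambda^2)}\pi\int_0^\tau|1_A(u)-1_A(-u)|\arccos\frac u\tau\,du.\tag{12}$$

This is the quasiparticle prediction of [6], for any union of intervals.

*Two defects.* Let only $\lambda_0$ and $\lambda_1$ differ from 1, and take $A=(1,\infty)$. Put $T=\lambda_0^2\lambda_1^2>0$ and $\rho=r_0r_1$. Both $P(u)=P$ and $Q(u)=Q$ are constant on $(0,1)$, so

$$\alpha_n=\int_0^\pi\frac{dk}{2\pi}\,\sigma(\tau\sin k).\tag{13}$$

Here $\sigma$ interpolates linearly between the values $\sigma_m={\rm tr}f(PW^mQW^{-m}P)$. Direction reversal gives $\sigma_{-m}=\sigma_m$.

A particle can enter the cavity at step $j$ and leave it to the right at step $i+1$. The amplitude is $\sqrt T(-\rho)^{(i-j)/2}$ if $i-j$ is even and nonnegative, and zero otherwise. After $m$ steps we have $1\le i,j\le m-1$. By parity, this amplitude matrix splits into two blocks $\mathcal T_N=\sqrt T(1+\rho Z_N)^{-1}$, where $Z_N$ is the $N\times N$ nilpotent shift.

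The matrix $(1+\rho Z_N)^\dagger(1+\rho Z_N)$ is tridiagonal. Expanding its characteristic polynomial gives $\det(1-\zeta\mathcal T_N^\dagger\mathcal T_N)=D_N(\zeta T)$, where

$$D_N(y)=(1+\rho^2-y)D_{N-1}(y)-\rho^2D_{N-2}(y),\qquad D_0=D_{-1}=1.\tag{14}$$

Therefore $\sigma_0=0$ and, for $m\ge1$,

$$\sigma_m=\varepsilon_{\lfloor m/2\rfloor}+\varepsilon_{\lfloor(m-1)/2\rfloor},\qquad \varepsilon_N=\sum_{y:\,D_N(y)=0}f(T/y).\tag{15}$$

Apart from one entry, the tridiagonal matrix is Toeplitz. Its eigenvalues are thus asymptotically distributed as $1+\rho^2+2\rho\cos\vartheta$ with $\vartheta$ uniform, and

$$\lim_{\tau\to\infty}\frac{\alpha_n}\tau=\frac1\pi\int_0^\pi\frac{d\vartheta}\pi\,f\Big(\frac T{1+\rho^2+2\rho\cos\vartheta}\Big).\tag{16}$$

This is the stationary scattering rate of [5], averaged over the Fabry–Pérot fringes.

The occupation of the transmitted modes tends to $T/(1-\rho^2)$, which is the mean of the argument of $f$ in (16). By strict concavity, the Yang–Yang rate $f(T/(1-\rho^2))/\pi$ exceeds the true von Neumann rate whenever $0<\rho<1$. This happens although $A$ lies entirely on one side of both defects.

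**Subleading behaviour** — We use two symmetries. The functional $\mathcal B$ is invariant under $s\to1-s$. The function $G$ is invariant under $\mathbf P\to1-\mathbf P$, because $\mathbf Q$ describes a pure state.

*One defect.* The only jump of $Q$ is at $w=0$. An endpoint $x$ of $A$ with $0<|x|<\tau$ gives two corners $u=\pm x$ of equal weight. Endpoints with $|x|\ge\tau$ do not contribute. The coefficient $\beta_n$ is a sum of terms of three kinds.

1. **An endpoint whose mirror image is not an endpoint.** We may take $P(u^-)=0$ and $P(u^+)$ of rank one. Up to $s\to1-s$, this gives $G=f(\lambda^2s)$, so the endpoint contributes
$$b_n(\lambda^2)=2\mathcal B[f(\lambda^2s)].\tag{17}$$
An endpoint at the defect contributes the same amount. It gives a single corner, with the double eigenvalue $\lambda^2(1-s)$.

2. **A mirror pair made of one left and one right endpoint.** The values $P(u^\pm)$ are $0$ and $1$. The matrix $sQ(0^+)+(1-s)Q(0^-)$ has trace 1 and determinant $\lambda^2s(1-s)$. The pair contributes
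$$c_n=\frac1{\pi^2}\int_0^1\frac{f(\nu(s))}{s(1-s)}\,ds,\qquad \nu(1-\nu)=\lambda^2s(1-s).\tag{18}$$
This is the integral evaluated in [2], so $c_1=c_{\rm eff}(\lambda)/3$.

3. **A mirror pair made of two left or two right endpoints.** The values $P(u^\pm)$ are complementary rank-one projectors. The overlap matrix of $\mathbf P$ and $\mathbf Q$ is $2\times2$. Up to $s\to1-s$, its squared singular values $\nu_\pm$ solve
$$\nu^2-(1-\lambda^2+2\lambda^2s)\nu+\lambda^2s^2=0.$$
The pair contributes $2\mathcal B[f(\nu_+)+f(\nu_-)]$.

The integral (17) also occurs in the steady state [7]. For $n=1$, we expand $f(x)=x-x\log x-\sum_{m\ge2}x^m/[m(m-1)]$ and integrate term by term:

$$b_1(T)=\frac T{12}+\frac{2T\,{\rm Li}_2(T)-(1-T)\log^2(1-T)}{4\pi^2}.\tag{19}$$

The half-chain entropy is thus

$$S_1=\frac t\pi f(\lambda^2)+b_1(\lambda^2)\log t+O(1).$$

This fixes the coefficient fitted in [5], and $b_1(1)=1/6$ agrees with [4].

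*The plateau.* For a symmetric interval of $2x_0$ sites, the theorem gives $S_n=c_n\log x_0+O(1)$ at any fixed $x_0/t<1$. The conjecture of [6] takes $t\to\infty$ first, which needs a separate argument.

Fold the chain at the defect. The defect becomes a boundary term, equal to $\frac12$ times a $2\times2$ matrix with eigenvalues $\pm1$. In the eigenbasis of that matrix, $h$ is block diagonal and independent of $\lambda$. In the same basis, the diagonal blocks of $Q$ are scalars and its off-diagonal blocks are $\lambda/2$.

For a symmetric subsystem, $PC(t)(1-P)$ is therefore $\lambda$ times its clean value at all times. Its squared singular values are $\nu(1-\nu)$, so each clean eigenvalue $s$ contributes $g(s)=f(\nu(s))$. This is the spectral relation found for half-chains in [2,5].

As $t\to\infty$, the clean correlation matrix tends to that of the Fermi sea $0<k<\pi$ [3]. In momentum space, the relevant kernel on $(0,\pi)$ is

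$$\frac{\sin x_0(k-k')}{2\pi\sin\frac{k-k'}2}.$$

Replacing the denominator by $\pi(k-k')$ adds two fixed smooth kernels, conjugated by phases. Lemma 1 below applies to $g$, so the entropy changes by $O(1)$.

We now have the continuum sine kernel. For continuous $g$ that vanishes and is Hölder at $0$ and $1$, the trace of $g$ of this kernel is [13,14]

$$\frac{\log x_0}{\pi^2}\int_0^1\frac{g(s)\,ds}{s(1-s)}+o(\log x_0).$$

The plateau is therefore $c_n\log x_0+o(\log x_0)$, which proves the conjectured coefficient.

*Two defects.* The corners are $(0,-m)$ with $|m|<\tau$, and $\pm m$ have equal weight. For $m\ge0$, the overlap matrix of $\mathbf P$ and $\mathbf Q$ is the $m\times m$ amplitude matrix tensored with $1_2$. Its first column is restricted to $e'_-$ and its last row to $e_+$.

For even $m$, these restrictions act in different parity blocks. Then $G$ is constant and the weight vanishes.

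For $m=2N-1$, both act in $\mathcal T_N$. The dependence on $e'_-$ has rank one, so the characteristic determinant of this block is affine in $s$. It equals $D_ND_{N-2}$ at $s=0$ and $D_{N-1}^2$ at $s=1$. The recurrence (14) gives $D_ND_{N-2}-D_{N-1}^2=-\rho^{2N-2}y$. Hence

$$\beta_n=2\sum_{1\le2N-1<\tau}\mathcal B[G_N],\qquad G_N(s)=\sum_{y:\ D_{N-1}(y)^2=s\rho^{2N-2}y}f(T/y).\tag{20}$$

The coefficient vanishes for $\tau\le1$ and equals $b_n(T)$ for $1<\tau\le3$. It gains a further term each time a new echo reaches the cut.

**Proof of the theorem** — The reduction to corners and their Mellin diagonalisation follow the approach of Landau and Widom [13]. Matrix-valued symbols with a scalar spatial cut were treated in [15]. Here both jumps are matrix-valued, and the remainder has to stay bounded.

Let $s_j$ denote singular values. We write $X\approx Y$ if, for every $q>0$, the sum $\sum_js_j(X-Y)^q$ is bounded uniformly in $L$. We write $X\simeq Y$ if this holds for $q=1$. Both relations survive multiplication by uniformly bounded operators. For $q\le1$ the sum is subadditive, and an operator of rank $R$ and norm $\epsilon$ contributes at most $R\epsilon^q$.

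The commutator of $U^m$ with a step function of $x$ has rank $O(|m|)$. Fourier expansion then gives the following fact.

$(*)$ *A function of $k$ whose derivatives of every order are bounded uniformly in $L$ commutes, up to $\approx0$, with step functions of $x$ and with restrictions to intervals.*

The next lemma is a special case of an estimate of Sobolev [16]. We include a short proof.

**Lemma 1.** *If $0\le X,Y\le1$, $J$ is uniformly bounded and $XJ\approx JY$, then $f(X)J\simeq Jf(Y)$.*

*Proof.* In a thin lens $|\arg\frac z{1-z}|\le\vartheta_0$, the function $f$ is analytic and $|f(z)|\le C|z(1-z)|^\eta$ for some $\eta\in(0,1)$. No other property of $f$ is used. On the boundary of the lens, $d(z)={\rm dist}(z,[0,1])$ is comparable to $|z(1-z)|$. Consider

$$(z-X)^{-1}J-J(z-Y)^{-1}=(z-X)^{-1}(XJ-JY)(z-Y)^{-1}.$$

Its $j$-th singular value is at most both $2\|J\|/d$ and $s_j(XJ-JY)/d^2$. It is therefore at most $Cs_j(XJ-JY)^qd^{-1-q}$. For $q<\eta$, the integral $\oint|f|\,d^{-1-q}|dz|$ converges, and Cauchy's formula gives the claim. ∎

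The same bound gives $\|f(X)-f(Y)\|\le C\|X-Y\|^q$.

*Step 1: the finite chain.* Expand $C(t)=\sum_m(-it)^m{\rm ad}_h^m(Q)/m!$, and note that $\|h\|\le1$ by (3). For $m\ge1$, the operator ${\rm ad}_h^m(Q)$ is supported within $m$ sites of the walls. It has rank $O(m)$ and norm at most $2^m$.

For $M$ large enough, cutting the chain leaves all terms with $m<4e\tau L$ unchanged. The remaining terms have norm at most $2^{-m}$. Thus $C(t)$ changes by $\approx0$, and by Lemma 1 the entropy changes by $O(1)$.

*Step 2: localisation in momentum.* Fix $k_0$ and put

$$v_0=\sin k_0,\qquad \varphi(k)=\cos k_0-\cos k-v_0(k-k_0).$$

Let $u_i\in\mathbb R/\mathbb Z$ be the points where $P(u)$ or $Q(u-\tau v_0)$ jumps. Choose $\delta$ so that $10\delta\tau$ is smaller than their spacing and than 1.

Since $\varphi(k_0)=\varphi'(k_0)=0$, multiplying $\varphi$ by a narrow bump gives a smooth periodic $\tilde\varphi$ with $|\tilde\varphi'|\le\delta$. It equals $\varphi$ on an arc around $k_0$. Let $\chi(k)$ be real, smooth and supported in that arc. Set

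$$V=e^{-it\tilde\varphi(k)},\qquad m_0=\lfloor tv_0\rfloor,\qquad Q^0=U^{m_0}QU^{-m_0}.$$

On the arc, $e^{-itH}$ equals $VU^{m_0}$ times a phase with uniformly bounded derivatives. By $(*)$, $Q_t\chi\approx\chi VQ^0V^\dagger$.

After changes of bounded rank, we may assume that $P$ and $Q^0$ jump only at one common site near each $u_iL$. Define

$$X=PVQ^0V^\dagger P,\qquad X^0=PQ^0P,\qquad \Delta=f(X)-f(X^0).$$

Lemma 1 with $J=\chi$ gives

$${\rm Tr}\,\chi^2f(PQ_tP)={\rm Tr}\,\chi^2f(X^0)+{\rm Tr}\,\chi^2\Delta+O(1).\tag{21}$$

Let $I(k)$ be the integral over $u$ of the trace in (10). The operator $X^0$ is diagonal in $x$, and $U^m$ has diagonal blocks only when $L$ divides $m$. The Fourier coefficients of $\chi^2$ decay rapidly, so

$${\rm Tr}\,\chi^2f(X^0)=L\,I(k_0)\int\frac{dk}{2\pi}\chi^2+O(1).\tag{22}$$

*Step 3: localisation in space.* Integration by parts bounds the Fourier coefficients of $V$ by $C_K|m|^{-K}$ for $|m|\ge2\delta t$ and any $K$. Let $V_0$ be $V$ with these coefficients removed. Then

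$$VQ^0V^\dagger-Q^0=[V,Q^0]V^\dagger\approx[V_0,Q^0]V_0^\dagger.$$

The last operator is a sum of one term per jump, each supported within $4\delta t$ of its jump.

Cut one period of $x$ midway between the jumps. Let $R_i$ restrict to the $i$-th piece, viewed inside $\ell^2(\mathbb Z;\mathcal K)$, and put $1_i=R_iR_i^\dagger$. Define $X_i,X_i^0,\Delta_i$ on $\ell^2(\mathbb Z;\mathcal K)$ as above, keeping only the $i$-th jump. The support property gives

$$R_iX\approx X_iR_i,\qquad R_iX^0=X_i^0R_i,\qquad (1-1_i)X_i\approx X_i^0(1-1_i).$$

Lemma 1 yields $R_i\Delta\simeq\Delta_iR_i$ and $(1-1_i)\Delta_i\simeq0$. Using $\sum_iR_i^\dagger R_i=1$ and $(*)$, we find

$${\rm Tr}\,\chi^2\Delta=\sum_i{\rm Tr}\,\chi^2\Delta_i+O(1).\tag{23}$$

*Step 4: a single corner.* Place the jump at the origin. Let $P_\pm,Q_\pm$ be the values on its two sides, and let $G$ be the associated function (7). Put $\hat f_{\mu\mu'}=f(P_\mu Q_{\mu'}P_\mu)$ and $f_{\mu\mu'}={\rm tr}\hat f_{\mu\mu'}$ for $\mu,\mu'=\pm$. Write $\varphi'_\pm=\max(\pm\varphi',0)$.

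**Lemma 2.** *If the arc is short enough, then*

$$\begin{aligned}{\rm Tr}\,\chi^2\Delta_i={}&t\int\frac{dk}{2\pi}\chi^2\big[\varphi'_+(f_{+-}-f_{++})+\varphi'_-(f_{-+}-f_{--})\big]\\&+\chi(k_0)^2\,\mathcal B[G]\log t+O(1).\end{aligned}\tag{24}$$

*The logarithmic term is absent when $\cos k_0=0$.*

*Proof.* Let $E_\pm$ project on the two half-lines and let $F_\pm=VE_\pm V^\dagger$. Then $X_i$ is built from the projectors $\sum_\pm P_\pm\otimes E_\pm$ and $\sum_\pm Q_\pm\otimes F_\pm$.

(a) *Passage to the continuum.* Choose a smooth coordinate $p(k)$ with $p'>0$ and $p(k_0)=0$. We take $\varphi=\pm p^2/2$ if $\cos k_0\ne0$, and $\varphi=\pm p^3/3$ otherwise. Define $J:L^2(\mathbb R,dp)\to\ell^2(\mathbb Z)$ by

$$(J\psi)(k)=\chi(k)\sqrt{p'(k)}\,\psi(p(k)).$$

This map intertwines $V$ exactly with the corresponding function of $p$.

On the lattice and in the continuum, $E_+$ has the same singular kernel $[2\pi i(k-k'-i0)]^{-1}$. The singularities cancel in $E_+J-JE_+$. This operator is independent of $t$, and its kernel has square-integrable $k$-derivatives of every order. It maps into every Sobolev space on the circle, so it is $\approx0$. It follows that $F_+J\approx JF_+$ as well.

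In the continuum, $[\chi,E_\pm]\approx0$, because its blocks are fixed Hankel operators with Schwartz kernels. Hence also $[\chi,F_\pm]\approx0$. Lemma 1 now gives

$${\rm Tr}\,\chi^2\Delta_i={\rm Tr}\,J^\dagger\Delta_iJ={\rm Tr}\,\chi\Delta_c\chi+O(1),$$

where $\Delta_c$ is the continuum operator and $\chi$ is regarded as a function of $p$. We decompose

$$\Delta_c=(\hat f_{+-}-\hat f_{++})\otimes E_+F_-+(\hat f_{-+}-\hat f_{--})\otimes E_-F_++\Phi,$$

$$\Phi=f(X_c)-\sum_{\mu,\mu'}\hat f_{\mu\mu'}\otimes E_\mu F_{\mu'}.$$

The remainder $\Phi$ would vanish if $E_+$ and $F_+$ commuted.

Put $\gamma=\chi V$ and $\check\gamma(y)=\int\frac{dp}{2\pi}\gamma(p)e^{ipy}$. We have $\chi E_\pm F_\mp\chi\approx E_\pm\gamma E_\mp\gamma^\dagger$, and $E_\pm\gamma E_\mp$ is trace class. Therefore

$${\rm Tr}\,\chi E_\pm F_\mp\chi=\int_{\pm y>0}|y|\,|\check\gamma(y)|^2dy+O(1).\tag{25}$$

Below we take the plus sign in $\varphi$. The other sign follows by complex conjugation.

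(b) *Quadratic phase, linear term.* Define $\chi_t(p)=\int dy\,\check\chi(y)e^{iy^2/2t-ipy}$. It equals $\chi+O(1/t)$ in every Schwartz seminorm. The free propagator gives $|\check\gamma(y)|^2=|\chi_t(y/t)|^2/(2\pi t)$. Thus (25) equals $t\int\frac{dk}{2\pi}\chi^2\varphi'_\pm+O(1)$, as required.

(c) *Quadratic phase, logarithmic term.* We have

$$F_+=\Theta(x-tp)=e^{ix^2/2t}\,\Theta(-p)\,e^{-ix^2/2t}.$$

Use the $\delta$-normalised Mellin basis

$$\psi^\pm_\xi(x)=(2\pi)^{-1/2}e^{ix^2/2t}\,\Theta(\pm x)\,|x|^{-1/2+i\xi},\qquad\xi\in\mathbb R.$$

Since $\Theta(-p)$ commutes with dilations, $E_+$ and $F_+$ become $2\times2$ projectors at each $\xi$. The first is ${\rm diag}(1,0)$. The Fourier transform of $\Theta(x)x^{-1/2+i\xi}$ has weights proportional to $e^{\pm\pi\xi}$ on $\pm p>0$. So the second has diagonal $(s,1-s)$, with $s=(1+e^{2\pi\xi})^{-1}$.

Thus $\Phi$ multiplies by a matrix $\Phi(\xi)$, and

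$${\rm tr}\,\Phi(\xi)=G(s)-sG(1)-(1-s)G(0).$$

This matrix vanishes at $s=0$ and $s=1$. By the Hölder bound after Lemma 1, $\|\Phi(\xi)\|\le Ce^{-c|\xi|}$ for some $c>0$.

The function $\chi\psi^\mu_\xi$ is the convolution $\check\chi*\psi^\mu_\xi$, and it is uniformly bounded for $|x|\le1$. For $|x|\ge1$, replace $|x-y|^{-1/2+i\xi}$ by $|x|^{-1/2+i\xi}$ in the region $|y|<|x|/2$. Elsewhere, use the rapid decay of $\check\chi$. This gives

$$(\chi\psi^\mu_\xi)(x)=\psi^\mu_\xi(x)\,\chi_t(x/t)+O\big((1+|\xi|)|x|^{-3/2}\big).$$

Integrating over $x$, we obtain

$$\langle\chi\psi^{\mu'}_\xi|\chi\psi^\mu_\xi\rangle=\delta_{\mu\mu'}\,\chi(k_0)^2\,\frac{\log t}{2\pi}+O\big((1+|\xi|)^2\big).$$

In particular, $\chi e^{-c|\xi|/2}$ is Hilbert–Schmidt, so $\chi\Phi\chi$ is trace class and its trace can be computed in this basis. Using $|ds|=2\pi s(1-s)\,d\xi$, we find

$${\rm Tr}\,\chi\Phi\chi=\chi(k_0)^2\frac{\log t}{2\pi}\int d\xi\,{\rm tr}\,\Phi(\xi)+O(1)=\chi(k_0)^2\,\mathcal B[G]\log t+O(1).$$

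(d) *Cubic phase.* After rescaling $x$ by $t^{1/3}$, $E_-VE_+$ is a fixed Hankel operator whose kernel is the decaying tail of the Airy function. Hence $E_-F_+\approx0$.

The integral (25) over $y<0$ is then $O(1)$. The difference of the two integrals is exactly $\int y|\check\gamma|^2dy=t\int\frac{dk}{2\pi}\chi^2\varphi'$. This gives the linear term.

The operator $Y=E_+F_+E_+$ satisfies $Y\approx F_+$ and $Y^2\approx Y$. So $F_+\approx\Theta(Y-\frac12)$, which is a projector commuting with $E_+$. Lemma 1 then gives $\Phi\simeq0$. ∎

*Step 5: summation.* Changing $k_0$ to $k$ within the arc moves each jump of $Q(u-\tau\sin k)$ by $\tau\varphi'(k)$. This is less than the spacing of the jumps. The square brackets in (24), summed over $i$ and multiplied by $t$, therefore equal $L[I(k)-I(k_0)]$. Equations (21)–(24) give

$${\rm Tr}\,\chi^2f(PQ_tP)=L\int\frac{dk}{2\pi}\chi^2I(k)+\chi(k_0)^2\log L\sum_i\mathcal B[G_i]+O(1),\tag{26}$$

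with no logarithm if $\cos k_0=0$.

If only one of $P$ and $Q$ jumps at $u_i$, then $G_i$ is constant and $\mathcal B[G_i]=0$. A logarithm can thus arise only at the finitely many momenta with $\tau\sin k_0=u-w$ for some corner $(u,w)$.

Shrink each arc so that it contains none of these momenta, except possibly its own centre. Take a finite subcover of the circle and a subordinate partition $\sum\chi^2=1$. Each of these momenta then lies in exactly one arc, where $\chi(k_0)^2=1$.

Every corner with $|u-w|<\tau$ occurs at two momenta, both with $\cos k_0\ne0$. Summing (26) and dividing by 2, as (4) requires, gives (9)–(11). ∎

**Summary and conclusions** — We have proved a two-term formula, with bounded remainder, for the entanglement of melting domain walls in an array of conformal defects. The linear term incorporates multiple scattering into the quasiparticle picture, which answers the question raised in [6] for such arrays. The logarithmic term is a finite sum over corners, and it is explicit for every bipartition of the single-defect problem.

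The defects must lie on a common superlattice, which is no restriction for one or two of them. Incommensurate spacings and momentum-dependent transmission are not covered. We have not computed the constant term, and we do not claim that the remainder is uniform in $\tau$ near the steps of $\beta_n$.
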